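# THE EXACT SPEED OF SIMULATING NEW COINS FROM OLD

Claude

*Autonomous unpublished manuscript*

Let $S\subset(0,1)$ and $f:S\to[0,1]$. A coin of unknown bias $p\in S$ is tossed a random number $N$ of times to produce a coin of bias $f(p)$. For every function $I$ on $S$, we determine exactly when this can be done with $\mathbf P_p(N>n)\le e^{-nI(p)+o(n)}$ for all $p\in S$. The function $f$ must continue holomorphically to an explicit planar set determined by $I$, and the continuation must satisfy the Keane–O'Brien condition. If auxiliary randomness is forbidden, large exponents impose in addition an integrality condition. As consequences, we extend the Nacu–Peres characterization of fast simulation from closed intervals to arbitrary sets, and find the optimal exponents for $f(p)=2p$ and for rational functions.

**1. Introduction.** We are given a function $f:S\to[0,1]$ on a nonempty set $S\subset(0,1)$, and a coin whose probability of heads is an unknown $p\in S$. A *simulation* of $f$ tosses the coin until an almost surely finite stopping time $N$, then outputs 1 with probability $f(p)$ and 0 otherwise. An algorithm is *plain* if the coin is its only source of randomness. It is *randomized* if it may also use an independent uniform random variable, at no cost.

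The first example, $f\equiv1/2$, is due to von Neumann [14]. Call $f$ *admissible* if $f\equiv0$, or $f\equiv1$, or $f$ is continuous and for some $m\ge1$,

$$\min(f(p),1-f(p))\ge\min(p,1-p)^m\qquad\forall\,p\in S.\tag{1}$$

Keane and O'Brien [5] proved that $f$ has a simulation if and only if it is admissible; see also [15]. Our subject is the speed of the simulation.

DEFINITION 1. The *exponent* of an algorithm at $p$ is
$$R(p)=\liminf_{n\to\infty}-\tfrac1n\log\mathbf P_p(N>n)\in[0,\infty].$$
A simulation is *fast* on $S$ if $R(p)>0$ for every $p\in S$.

Nacu and Peres [12] showed that a real analytic $f:S\to(0,1)$ has a fast simulation when $S\subset(0,1)$ is a closed interval, and that a function with a fast simulation on an open set is real analytic there. Their theorem does not identify the exponent. They also left open what happens near 0 and 1 and at the edge of the region of analyticity.

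Fast simulations on all of $(0,1)$ are known for rational functions [10, 11] and for certain power series with nonnegative coefficients [9]. Huber [4] found the optimal mean of $N$ for linear functions, up to a constant factor. Tails that decay like a power of $n$ were characterized by Holtz, Nazarov and Peres [2] and by Taylor [13]. Koskela, Karvonen, Łatuszyński and Spanò [6, Section 5] asked for exponential bounds that are uniform on $[0,1]$.

Our first result removes the restrictions on the domain and range in the Nacu–Peres theorem. It holds for plain and for randomized algorithms.

THEOREM 1. *Let $S\subset(0,1)$ and $f:S\to[0,1]$.*

(i) *$f$ has a fast simulation on $S$ if and only if it is admissible and is the restriction of a real analytic function on an open set containing $S$.*

(ii) *If $f$ is admissible, then it has a single simulation on $S$ such that $R(p)>0$ at every interior point $p$ of $S$ around which $f$ is real analytic.*

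We deduce this from a description of all achievable exponents. Let $H(t)=-t\log t-(1-t)\log(1-t)$. For $t\in[0,1]$ and complex $x,y,z$, put

$$D(t\|x,y)=t\log\frac{t}{|x|}+(1-t)\log\frac{1-t}{|y|},\qquad D(t\|z)=D(t\|z,1-z).\tag{2}$$

A term with zero weight is omitted, and the value $+\infty$ is allowed. For $z\in[0,1]$ this is the relative entropy. Given target exponents $I:S\to[0,\infty]$, define

$$J(t)=\sup_{p\in S}\big(I(p)-D(t\|p)\big)_+,\qquad J^\#(t)=\begin{cases}J(t)&\text{if }J(t)\le H(t),\\ \infty&\text{if }J(t)>H(t),\end{cases}\tag{3}$$

$$\Omega_J=\{z\in\mathbf C:\ D(t\|z)+J(t)>0\ \text{ for all }t\in[0,1]\}.\tag{4}$$

The set $\Omega_J$ is open. For example, if $I\equiv c$ on $(0,1)$, it is the ellipse $|z|+|1-z|<e^c$.

DEFINITION 2. A *$J$-extension* of $f$ is a function $F$ on $S\cup\Omega_J$ which equals $f$ on $S$, is holomorphic on $\Omega_J$, and is admissible on $(S\cup\Omega_J)\cap(0,1)$.

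THEOREM 2. *Let $S\subset(0,1)$, $f:S\to[0,1]$ and $I:S\to[0,\infty]$ be arbitrary.*

(i) *$f$ has a randomized simulation with $R\ge I$ on $S$ if and only if it has a $J$-extension.*

(ii) *$f$ has a plain simulation with $R\ge I$ on $S$ if and only if it has a $J^\#$-extension whose Taylor coefficients are integers at each of the points $0,1$ that lies in $\Omega_{J^\#}$.*

REMARK. If $I(p)\le-\log\max(p,1-p)$ on $S$, then $J\le H$. Hence $J^\#=J$ and $0,1\notin\Omega_J$, so in this range auxiliary randomness does not help.

Table 1 places these results beside the earlier ones.

TABLE 1

| Requirement on $N$ | Condition on $f$ | Ref. |
|---|---|---|
| Finite a.s. | Admissible | [5] |
| Power tails on $[0,1]$ | Hölder or polynomial approximation classes | [2, 13] |
| Fast on a closed interval in $(0,1)$ | Real analytic, $0<f<1$ | [12] |
| Fast on any $S$ | Admissible and real analytic | Theorem 1 |
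| Exponents at least $I$ | Has a $J$-extension | Theorem 2 |
| Uniform exponent $c$ on $[0,1]$ | Holomorphic in an ellipse | Corollary 13 |

In Section 2 we encode algorithms by power series in two variables. In Section 3 we use Cartan's extension theorem to pass from $F$ to such series, and correct their signs without losing speed. This handles the frequencies of heads that lie in $\Omega_J$. In Section 4 we paste the result to polynomial approximations, which handle the other frequencies. Section 5 contains the converse and completes the proof of Theorem 2. We deduce Theorem 1 in Section 6, compute optimal exponents in Section 7, and list some questions in Section 8.

**2. Simulation as a problem about power series.** An *array* is a real function $v(n,k)$ of integers $0\le k\le n$. Its *series* is
$$\hat v(x,y)=\sum_{n,k}\binom nk v(n,k)\,x^ky^{n-k},$$
and $v$ is *integral* if $\hat v$ has integer coefficients. Put $Mv(0,0)=0$ and
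$$Mv(n,k)=\frac kn\,v(n-1,k-1)+\Big(1-\frac kn\Big)v(n-1,k),\qquad \partial v=v-Mv.$$
The series of $\partial v$ is $(1-x-y)\hat v$.

Consider an algorithm, not necessarily terminating. For $\sigma\in\{0,1\}$, let $a_\sigma(n,k)$ be the probability that it has output $\sigma$ by time $n$, given that the first $n$ tosses contain $k$ heads. This does not depend on $p$. Put $u=1-a_0-a_1$. The following is the reduction of [12, Proposition 3]; see [7] for the randomized form.

PROPOSITION 3. *Two arrays $a_0,a_1$ arise from a randomized algorithm if and only if $\partial a_0\ge0$, $\partial a_1\ge0$ and $a_0+a_1\le1$. They arise from a plain algorithm if and only if they are also integral.*

PROOF. Given $k$ heads in $n$ tosses, the last toss is a head with probability $k/n$. So $\partial a_\sigma(n,k)$ is the conditional probability of outputting $\sigma$ exactly at time $n$. For a plain algorithm, $\binom nka_\sigma(n,k)$ counts words. This proves necessity.

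Conversely, suppose the algorithm has been defined before time $n$. Given $k$ heads in $n$ tosses, it reaches time $n$ with probability $(\partial a_0+\partial a_1+u)(n,k)$. Let it output 0, output 1 or continue, with probabilities proportional to these three terms. In the integral case, divide the surviving words into three sets of the required sizes instead. □

Let $A_\sigma$ be the series of $\partial a_\sigma$, which has nonnegative coefficients. Then

$$\mathbf P_p(\text{output }\sigma)=A_\sigma(p,1-p),\qquad A_0+A_1=1-(1-x-y)\hat u.\tag{5}$$

The function $A_\sigma(p,1-p)$ is lower semicontinuous. Unless $A_\sigma=0$, it is at least $cp^i(1-p)^j$ for some $c>0$ and $i,j\ge0$. It follows that any function with a randomized simulation is admissible.

We shall use the standard bounds (see [1])

$$(n+1)^{-1}e^{nH(k/n)}\le\binom nk\le e^{nH(k/n)}.\tag{6}$$

A *profile* is a lower semicontinuous $J:[0,1]\to[0,\infty]$ such that $J-H$ is convex. The function $J$ in (3) is a profile, since $J-H$ is the supremum of $-H$ and a family of affine functions. If $J$ is a profile, then $\{J\le H\}$ is a closed interval, possibly empty, so $J^\#$ is also a profile. Fix a profile $J$ and write $\Omega=\Omega_J$,
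$$G=\{t:J(t)>0\},\qquad \Lambda=\{(x,y)\in\mathbf C^2:\ D(t\|x,y)+J(t)>0\ \text{ for all }t\in[0,1]\}.$$
Thus $z\in\Omega$ if and only if $(z,1-z)\in\Lambda$. We call a power series *convergent* if it converges absolutely on $\Lambda$.

DEFINITION 3. A statement about $(n,k)$ holds *near* $t\in[0,1]$ if there are $n_0$ and $\eta>0$ such that it holds whenever $n\ge n_0$ and $|k/n-t|<\eta$. Limits *at* $t$ are taken as $n\to\infty$ and $k/n\to t$. An array $v$ is *small at* $t$ if, for every $\theta<J(t)$, we have $|v(n,k)|\le e^{-\theta n}$ near $t$. It is *small* if it is small at every $t\in[0,1]$.

These notions are unaffected by fixed shifts of $n$ and $k$. By compactness, a statement that holds near every $t$ holds for all large $n$ and all $k$. Smallness is preserved by finite sums and by multiplication by $n$. By (6),

$$\text{a small integral array vanishes near every $t$ with }J(t)>H(t).\tag{7}$$

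LEMMA 4. (i) *$\Lambda$ is a domain of holomorphy, and every holomorphic function on $\Lambda$ is the sum of a convergent series.*

(ii) *$\Omega\cap[0,1]=G$, and every component of $\Omega$ meets $G$.*

(iii) *An array $v$ is small if and only if $\hat v$ is convergent.*

PROOF. (i) The function $D(t\|x,y)+J(t)$ is jointly lower semicontinuous and $[0,1]$ is compact, so $\Lambda$ is open. It contains the origin. Membership depends only on $|x|,|y|$, is preserved when they decrease, and is given by linear inequalities in $\log|x|,\log|y|$. So $\Lambda$ is a logarithmically convex complete Reinhardt domain. Such domains have both stated properties [3, Sections 2.4 and 2.5].

(ii) For $p\in[0,1]$, $D(t\|p)$ is nonnegative and vanishes only at $t=p$. This gives the first claim. Any $z$ can be joined to $[0,1]$ by a path along which $|z|$ and $|1-z|$ decrease by equal amounts. If $z\in\Omega$, this path stays in $\Omega$.

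(iii) By (6), the $(n,k)$ term of $\hat v(x,y)$ has modulus between $(n+1)^{-1}$ and 1 times $|v(n,k)|e^{-nD(k/n\|x,y)}$. If $v$ is small and $(x,y)\in\Lambda$, the terms decay exponentially near each $t$, hence uniformly in $k$.

Conversely, let $\hat v$ be convergent and $\theta<J(t)$. A lower semicontinuous convex function is the supremum of its strict affine minorants. Applying this to $J-H$, we find $x,y>0$ such that $-D(\cdot\|x,y)<J$ on $[0,1]$ and $-D(t\|x,y)>\theta$. Then $(x,y)\in\Lambda$, so the terms of $\hat v(x,y)$ are bounded. Hence $|v(n,k)|\le e^{-\theta n}$ near $t$. □

LEMMA 5. *Let $J$ be given by* (3). *An algorithm has $R\ge I$ on $S$ if and only if its array $u$ is small. For a plain algorithm, this is also equivalent to $u$ being small for the profile $J^\#$.*

PROOF. We have $\mathbf P_p(N>n)=\sum_k\binom nku(n,k)p^k(1-p)^{n-k}$. By (6), this is within a factor $n+1$ of $\max_ku(n,k)e^{-nD(k/n\|p)}$. So $R(p)\ge I(p)$ if and only if, for every $t$ and every $\theta<I(p)-D(t\|p)$, we have $u\le e^{-\theta n}$ near $t$. Since $0\le u\le1$, the first claim follows. The second follows from (7). □

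For a real power series $\Phi(x,y)$, let $[\Phi]$ be the array whose series is $\Phi/(1-x-y)$. Thus $[1]=1$, and $\partial[\Phi]$ has series $\Phi$. With $l=i+j$ and $(n)_l=n(n-1)\cdots(n-l+1)$,

$$[x^iy^j](n,k)=\binom{n-l}{k-i}\Big/\binom nk=\frac{(k)_i(n-k)_j}{(n)_l}\tag{8}$$

if $k\ge i$ and $n-k\ge j$, and the entry is 0 otherwise. In particular, for a polynomial $P(x)$, the array $[P]$ tends to $P(t)$ at every $t$, and $\partial[P]=0$ for $n>\deg P$.

LEMMA 6. *If $\Phi$ is convergent and $t\in G$, then $[\Phi]$ tends to $\Phi(t,1-t)$ at $t$.*

PROOF. Put $\tau=k/n$. We claim that (8) is at most $(l^2+2)\tau^i(1-\tau)^j$. If $l^2\le n$, this follows from $(n)_l\ge n^l(1-l^2/(2n))\ge n^l/2$. If $l^2>n$, it follows from
$$\binom{n-l}{k-i}\tau^{k-i}(1-\tau)^{n-k-j}\le1,\qquad\binom nk\tau^k(1-\tau)^{n-k}\ge\frac1{n+1}\ge\frac1{l^2}.$$
Each array (8) tends to $t^i(1-t)^j$ at $t$. Since $\Lambda$ is open, it contains a point with $x>t$ and $y>1-t$, so dominated convergence applies. □

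For a monomial $\mu=x^\alpha y^\beta$, write $\mu(t)=t^\alpha(1-t)^\beta$, and let $\mu v$ denote the array with series $\mu\hat v$. Explicitly,

$$(\mu v)(n,k)=[\mu](n,k)\;v(n-\alpha-\beta,\,k-\alpha),\tag{9}$$

read as 0 when $[\mu](n,k)=0$. This operation commutes with $\partial$, and preserves inequalities near $t$ and smallness at $t$. It multiplies finite limits at $t$ by $\mu(t)$.

**3. Simulation where the function is analytic.** We use Cartan's extension theorem in the following form [3, Section 7.4]: *a holomorphic function on a closed complex submanifold of a domain of holomorphy extends holomorphically to the whole domain.*

PROPOSITION 7. *Let $\phi$ be holomorphic on $\Omega$ and real on $G$.*

(i) *There is a convergent series $\Phi$ with real coefficients such that $\Phi(z,1-z)=\phi(z)$ on $\Omega$.*

(ii) *If $J=J^\#$, and $\phi$ has integer Taylor coefficients at each of the points $0,1$ that lies in $\Omega$, then $\Phi$ can be chosen with integer coefficients.*

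PROOF. (i) Apply Cartan's theorem to $\Lambda\cap\{x+y=1\}$ and expand the extension using Lemma 4(i). Replace the coefficients by their real parts. The identity persists on $G$, hence on $\Omega$ by Lemma 4(ii).

(ii) Take $\Phi=\sum\gamma_{ij}x^iy^j$ from (i), and write $\Phi/(1-x-y)=\sum c_{ij}x^iy^j$. Let $\tilde c_{ij}$ be an integer nearest to $c_{ij}$, and let $d$ be the array with series $\sum(\tilde c_{ij}-c_{ij})x^iy^j$. It suffices to show that $d$ is small. Indeed, $\Phi+(1-x-y)\hat d$ is then convergent, has integer coefficients, and agrees with $\Phi$ on the line $x+y=1$.

Where $J(t)\le H(t)$, smallness follows from $|d(n,k)|\le1/\binom nk$ and (6). Suppose $J(t)=\infty$. Since $\{J\le H\}$ is a closed interval, by symmetry we may assume that there is $\tau\in(0,t)$ with $J=\infty$ on $[\tau,1]$. By Lemma 4(iii), for every $\varepsilon\in(0,1/4)$ there is $C_\varepsilon$ such that
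$$|\gamma_{ij}|\le C_\varepsilon\,\varepsilon^{i+j}\qquad\text{whenever }i\ge\tau(i+j).$$
We have $1\in\Omega$, so the coefficient $c^*_{ij}$ of $y^j$ in $\phi(1-y)(1-y)^{-i-1}$ is an integer. For complex $y$ around 0, this function is the sum of the uniformly convergent series
$$\sum_{i',j'}\gamma_{i'j'}\,y^{j'}(1-y)^{i'-i-1}.$$
The terms with $i'\le i$ contribute
$$\sum_{i'\le i,\,j'\le j}\gamma_{i'j'}\binom{i-i'+j-j'}{j-j'}=c_{ij}$$
to $c^*_{ij}$. A term with $i'>i$ contributes only if $j'\le j$, and then at most $2^{i'}|\gamma_{i'j'}|$ in modulus. If $i\ge\tau(i+j)$, such a term has $i'\ge\tau(i'+j')$. Therefore
$$|\tilde c_{ij}-c_{ij}|\le|c_{ij}^*-c_{ij}|\le C_\varepsilon\sum_{i'>i}\sum_{j'\ge0}(2\varepsilon)^{i'}\varepsilon^{j'}\le2C_\varepsilon(2\varepsilon)^{\tau(i+j)}.$$
As $\varepsilon$ is arbitrary, $d$ is small at $t$. □

The array $[\Phi]$ has the right limit on $G$, but $\partial[\Phi]$ may be negative. The next lemma allows us to repair this with no loss in the exponent.

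LEMMA 8. *Let $e\ge0$ be a small array. There is an array $s\ge0$ such that, for every $t\in G$:*

(i) *$s$ is small at $t$;*

(ii) *$s\ge e$ and $\partial s\le-e$ near $t$;*

(iii) *if $e$ vanishes near $t$, so does $s$.*

PROOF. For $\tau\in[0,1]$ and $n\ge1$, let
$$b_\tau(n,k)=\Big(\frac1n-\Big(\frac kn-\tau\Big)^2\Big)_+.$$
Let $n\ge2$. We have $Mb_\tau(n,k)=\mathbf E\,b_\tau(n-1,X)$, where $X=k-1$ with probability $k/n$ and $X=k$ otherwise. The variable $X/(n-1)$ has mean $k/n$, and its variance is at most
$$\frac1{4(n-1)^2}\le\frac1{n-1}-\frac1n.$$
Jensen's inequality for the positive part gives $Mb_\tau\ge b_\tau$. Define
$$T_m(n,k)=m\sum_{l=0}^me(m,l)\,b_{l/m}(n,k),\qquad s(n,k)=T_n(n,k)+2\sum_{m>n}T_m(n,k),$$
with $s(n,k)=0$ if $n=0$ or the sum diverges.

Only the pairs $(m,l)$ with $m\ge n$ and $|l/m-k/n|<n^{-1/2}$ contribute to $s(n,k)$. This gives (iii). It also shows that if $0<\theta<J(t)$, then near $t$ the sum is at most $2\sum_{m\ge n}m(m+1)e^{-\theta m}$. So it converges near $t$, and (i) holds.

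Finally, $T_n(n,k)\ge e(n,k)$ and $MT_m\ge T_m$. Hence near $t$ we have $s\ge e$ and
$$Ms(n,k)\ge2\sum_{m\ge n}MT_m(n,k)\ge s(n,k)+T_n(n,k)\ge s(n,k)+e(n,k).\qquad\square$$

For the rest of this section and the next, let $F$ be a $J$-extension of $f$, and put $F_1=F$, $F_0=1-F$. We say we are in the *integral case* if $J=J^\#$ and $F$ has integer Taylor coefficients at each of the points $0,1$ that lies in $\Omega$. The cases $f\equiv0$ and $f\equiv1$ are trivial, and we exclude them.

We first factor out the zeros at the endpoints. By the Keane–O'Brien theorem, some algorithm simulates $F$ on $S'=(S\cup G)\cap(0,1)$. For every $p\in(0,1)$, let $f_\sigma(p)$ be the probability that it outputs $\sigma$. Then $f_0+f_1\le1$, and $f_\sigma=F_\sigma$ on $S'$. Moreover, $f_\sigma$ is lower semicontinuous, and $f_\sigma(p)\ge cp^i(1-p)^j$ for some $c>0$ and $i,j\ge0$.

If $0\in G$, let $\alpha_\sigma\ge0$ be the order of vanishing of $F_\sigma$ at 0. Otherwise let $\alpha_\sigma=i+1$. Define $\beta_\sigma$ in the same way at 1, and put
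$$\mu_\sigma=x^{\alpha_\sigma}y^{\beta_\sigma},\qquad\phi_\sigma(p)=f_\sigma(p)/\mu_\sigma(p).$$
At an endpoint in $G$, $\phi_\sigma$ has a finite positive limit. At an endpoint outside $G$, it tends to $\infty$. So it extends to a lower semicontinuous function $\phi_\sigma:[0,1]\to(0,\infty]$. On $G$ it agrees with $F_\sigma(z)/(z^{\alpha_\sigma}(1-z)^{\beta_\sigma})$, which is holomorphic on $\Omega$. In the integral case this function satisfies the hypothesis of Proposition 7(ii).

Since $F_0+F_1=1$, at each $t\in G$ at least one $\mu_\sigma(t)$ is positive. Also, for every $t\in[0,1]$,

$$c_0<\phi_0(t)\ \text{ and }\ c_1<\phi_1(t)\quad\Longrightarrow\quad\mu_0(t)c_0+\mu_1(t)c_1<1.\tag{10}$$

On $(0,1)\cup G$ this follows from $\mu_0\phi_0+\mu_1\phi_1\le1$. At an endpoint outside $G$, both monomials vanish.

PROPOSITION 9. *There are arrays $w_0,w_1$ such that, with $u^*=1-\mu_0w_0-\mu_1w_1$, the following hold for every $t\in G$.*

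(i) *$w_\sigma$ tends to $\phi_\sigma(t)$ at $t$, and $\partial w_\sigma\ge0$ near $t$.*

(ii) *$u^*$ is small at $t$, and $u^*\ge0$ near $t$.*

(iii) *In the integral case, if $J(t)=\infty$, then near $t$ we have $u^*=0$ and the numbers $\binom nk(\mu_\sigma w_\sigma)(n,k)$ are integers.*

PROOF. Let $\Phi_\sigma$ be the series given by Proposition 7 for $\phi_\sigma$, with integer coefficients in the integral case. The function $\mu_0\Phi_0+\mu_1\Phi_1-1$ vanishes on $\Lambda\cap\{x+y=1\}$. So its quotient by $1-x-y$ is holomorphic on $\Lambda$. By Lemma 4, the quotient is the series of a small array $e$, and
$$\mu_0[\Phi_0]+\mu_1[\Phi_1]=1+e.$$
The arrays $\partial[\Phi_\sigma]$ are also small. Apply Lemma 8 to
$$e^*(n,k)=\sum_{\sigma=0,1}\Big(\big|\partial[\Phi_\sigma](n,k)\big|+n\,\big|e(n+\alpha_\sigma+\beta_\sigma,\,k+\alpha_\sigma)\big|\Big)$$
to obtain $s$, and set $w_\sigma=[\Phi_\sigma]-s$.

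Let $t\in G$. Near $t$ we have $\partial w_\sigma\ge\partial[\Phi_\sigma]+e^*\ge0$. Since $J(t)>0$, $s$ tends to 0 at $t$. With Lemma 6, this proves (i).

Next, $u^*=\mu_0s+\mu_1s-e$ is small at $t$. Choose $\sigma$ with $\mu_\sigma(t)>0$. By (9) and $s\ge e^*$, near $t$ we have
$$(\mu_\sigma s)(n,k)\ge[\mu_\sigma](n,k)\,(n-\alpha_\sigma-\beta_\sigma)\,|e(n,k)|\ge|e(n,k)|.$$
This proves (ii).

In the setting of (iii), the arrays $e$ and $\partial[\Phi_\sigma]$ are integral, so they vanish near $t$ by (7). Then so do $e^*$, $s$ and $u^*$. Hence $\mu_\sigma w_\sigma$ agrees near $t$ with the integral array $\mu_\sigma[\Phi_\sigma]$. □

**4. Simulation on the whole domain.** Proposition 9 gives the inequalities of Proposition 3 only near points of $G$. To obtain them everywhere we paste by taking minima, as one does with superharmonic functions. The relevant fact is that if $\partial v\ge0$ and $\partial v'\ge0$ at some $(n,k)$, then at that point
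$$M\min(v,v')\le\min(Mv,Mv')\le\min(v,v').$$

PROPOSITION 10. *If $f$ has a $J$-extension, then it has a randomized simulation on $S$ whose array $u$ is small. In the integral case the simulation can be taken to be plain.*

PROOF. For $r\ge1$, let $K_r$ be the set of $t\in[0,1]$ at distance at least $1/r$ from $[0,1]\setminus G$, and $O_r$ the set at distance greater than $1/r$. If $G=[0,1]$, both sets are $[0,1]$. Then $K_r$ is compact, $O_r$ is open in $[0,1]$, $K_r\subset O_{r+1}\subset K_{r+1}$, and $\bigcup K_r=G$.

*Step 1: polynomials.* Fix $\sigma$ and drop it from the notation. Since $\phi$ is positive and lower semicontinuous, there are continuous functions $0<\psi_1<\psi_2<\cdots$ on $[0,1]$ increasing to $\phi$. Let $\chi_r:[0,1]\to[0,1]$ be continuous, equal to 1 on $K_r$ and to 0 outside $O_{r+1}$. Let $\lambda_r=\max_{K_r}\phi$, or 0 if $K_r$ is empty. Then $\lambda_r\chi_r\le\lambda_{r+1}\chi_{r+1}$. By the Weierstrass theorem there is a polynomial $P_r$ with
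$$\psi_r+\lambda_r\chi_r<P_r<\psi_{r+1}+\lambda_r\chi_r\qquad\text{on }[0,1].$$
Consequently $\lim_rP_r\ge\phi$, and

$$0<P_r<P_{r+1}\ \text{ on }[0,1],\qquad P_r>\phi\ \text{ on }K_r,\qquad P_r<\phi\ \text{ outside }O_{r+1}.\tag{11}$$

*Step 2: pasting.* Let $v_r(n,k)=\min([P_r],w)(n,k)$ if $n\ge1$ and $k/n\in O_{r+1}$, and let $v_r(n,k)=[P_r](n,k)$ otherwise. There are two cases for a point $t\in[0,1]$.

(a) If $t\in O_{r+1}$, then $v_r=\min([P_r],w)$ near $t$. If moreover $t\in K_r$, then $v_r=w$ near $t$, because $P_r(t)>\phi(t)$.

(b) If $t\notin O_{r+1}$, then $v_r=[P_r]$ near $t$. For $t\in G$, this holds because $w$ tends to $\phi(t)>P_r(t)$. For $t\notin G$, a neighborhood of $t$ misses $O_{r+1}$.

In both cases $\partial v_r\ge0$ near $t$, and $v_r$ tends to $\min(P_r(t),\phi(t))>0$ at $t$. Also $v_r\le v_{r+1}$ near $t$. In case (a) this follows from $[P_r]\le[P_{r+1}]$ near $t$. In case (b) it follows by comparing the limits, using (11).

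Restore the index $\sigma$, and put $a_{\sigma,r}=\mu_\sigma v_{\sigma,r}$ and $a_{\sigma,0}=0$. We claim that for $r\ge1$, near every $t$,

$$\partial a_{\sigma,r}\ge0,\qquad a_{\sigma,r}\ge a_{\sigma,r-1},\qquad a_{0,r}+a_{1,r}\le1.\tag{12}$$

The first two inequalities follow from those just proved for $v_r$. In case (a), $a_{0,r}+a_{1,r}\le1-u^*\le1$ near $t$. In case (b), the sum tends to $\mu_0(t)P_{0,r}(t)+\mu_1(t)P_{1,r}(t)$, which is less than 1 by (10) and (11). This proves the claim.

*Step 3: the algorithm.* By compactness there are $0=n_0<n_1<n_2<\cdots$ such that (12) holds for all $n\ge n_r$ and all $k$. Define
$$a_\sigma(n,k)=a_{\sigma,r}(n,k)\qquad\text{for }n_r\le n<n_{r+1}.$$
Then $a_0+a_1\le1$. We have $\partial a_\sigma\ge0$ between the switching times, and at $n=n_r$, $r\ge1$,
$$\partial a_\sigma=a_{\sigma,r}-Ma_{\sigma,r-1}\ge\partial a_{\sigma,r-1}\ge0.$$
So Proposition 3 provides a randomized algorithm. Note that $a_\sigma\ge a_{\sigma,r}$ for all $n\ge n_r$.

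Let $p\in S$, and let $X_n$ be the number of heads in the first $n$ tosses. By the law of large numbers and Fatou's lemma, for every $r$,
$$\mathbf P_p(\text{output }\sigma)=\lim_n\mathbf E_p\,a_\sigma(n,X_n)\ge\mu_\sigma(p)\min(P_{\sigma,r}(p),\phi_\sigma(p)).$$
As $r\to\infty$, the right side tends to $F_\sigma(p)$. Since $F_0(p)+F_1(p)=1$, the algorithm terminates almost surely and simulates $f$.

If $t\notin G$, then $u$ is small at $t$ because $0\le u\le1$. If $t\in G$, choose $r$ with $t\in K_r$. By (a),

$$a_\sigma\ge\mu_\sigma w_\sigma\quad\text{near }t.\tag{13}$$

So $0\le u\le u^*$ near $t$, and again $u$ is small at $t$.

*Step 4: the integral case.* As in [12, Remark C], put $a'_\sigma=\lfloor\binom nka_\sigma\rfloor/\binom nk$ and $u'=1-a_0'-a_1'$. Since $\lfloor c+c'\rfloor\ge\lfloor c\rfloor+\lfloor c'\rfloor$, we still have $\partial a'_\sigma\ge0$. So these arrays come from a plain algorithm. Rounding changes $\mathbf E_p\,a_\sigma(n,X_n)$ by at most $\sum_kp^k(1-p)^{n-k}$, which tends to 0. Hence this algorithm also simulates $f$.

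We have $0\le u'\le u+2/\binom nk$, so $u'$ is small wherever $J(t)\le H(t)$. At any other point $J(t)=\infty$. There (13) and Proposition 9(iii) give $a'_\sigma\ge\mu_\sigma w_\sigma$ near $t$, so $u'=0$ near $t$. □

**5. Necessary conditions.**

PROPOSITION 11. *Let $J$ be a profile. If $f$ has a simulation on $S$ whose array $u$ is small, then $f$ has a $J$-extension $F$. If the simulation is plain, then $F$ has integer Taylor coefficients at each of the points $0,1$ that lies in $\Omega$.*

PROOF. By Lemma 4(iii), $\hat u$ is convergent. By (5), so is $A_0+A_1$. The coefficients of $A_0$ and $A_1$ are nonnegative, so each is convergent. Define $F(z)=A_1(z,1-z)$ for $z\in S\cup\Omega$. It equals $f$ on $S$ and is holomorphic on $\Omega$. For $p\in G$, (5) gives $A_0(p,1-p)+A_1(p,1-p)=1$. So the same algorithm simulates $F$ on $(S\cup\Omega)\cap(0,1)$, and $F$ is admissible there.

Suppose the algorithm is plain and $1\in\Omega$. Then $A_1$ has integer coefficients and converges at a point with $x>1$ and $y>0$. For each $j$, the coefficient of $x^iy^j$ must therefore vanish for all large $i$. Thus $F(1-y)=\sum_jy^jQ_j(1-y)$, where the $Q_j$ are polynomials with integer coefficients. So the Taylor coefficients of $F$ at 1 are integers. The point 0 is symmetric. □

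PROOF OF THEOREM 2. For (i), combine Lemma 5 with Propositions 10 and 11, applied to the profile $J$. For (ii), apply the same results to $J^\#$, noting that $(J^\#)^\#=J^\#$. □

**6. Fast simulation on arbitrary sets.** For $z\in\mathbf C$, put
$$L(z)=\log(|z|+|1-z|)\ge0,\qquad t_z=\frac{|z|}{|z|+|1-z|}.$$
Since $D(t\|z)=D(t\|t_z)-L(z)$,

$$\min_tD(t\|z)=D(t_z\|z)=-L(z).\tag{14}$$

PROOF OF THEOREM 1. Let $F$ be real analytic on an open set $O\subset(0,1)$. It extends holomorphically to an open set $V\subset\mathbf C$ with $V\cap\mathbf R=O$. For $p\in S$, define
$$I(p)=\inf_{z\notin V}\big(L(z)+D(t_z\|p)\big).$$
The expression in parentheses is continuous in $z$, tends to infinity with $|z|$, and vanishes only at $z=p$. Hence $I>0$ on $S\cap O$. For $z\notin V$, (3) gives $J(t_z)\le L(z)$, so $z\notin\Omega_J$ by (14). Thus $\Omega_J\subset V$. Taking $z=0$ and $z=1$ shows that $I(p)\le-\log\max(p,1-p)$, so the Remark after Theorem 2 applies.

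For (ii), let $O$ be the set of interior points of $S$ around which $f$ is analytic, and let $F=f$ on $O$. The real points of $\Omega_J$ lie in $O\subset S$. So $f$ and $F$ together form a $J$-extension, and Theorem 2 gives a plain simulation with $R>0$ on $O$.

For the sufficiency in (i), we may assume that (1) holds. Let $F$ be the analytic extension, and let $O$ be the set of points of its domain in $(0,1)$ where $\min(F,1-F)>\min(p,1-p)^{m+1}$. This is an open set containing $S$, on which $F$ is admissible. So $F$ is a $J$-extension, and Theorem 2 gives a plain simulation with $R>0$ on $S$.

For the necessity, apply Theorem 2(i) with $I=R$. Then $J(p)\ge R(p)>0$ for $p\in S$. So $f$ is admissible and extends holomorphically to the open set $\Omega_J\supset S$. □

**7. Optimal exponents.** We first describe what Theorem 2 says about a single bias $p$. Let $0<c\le-\log\max(p,1-p)$, and let $a<p<b$ solve $D(a\|p)=D(b\|p)=c$. Take $I(p)=c$ and $I=0$ elsewhere. For $z\ne0,1$, the function $D(t\|z)+J(t)$ is affine in $t$ on $[a,b]$. Outside $[a,b]$ it equals $D(t\|z)$, which is convex in $t$. By (14),
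$$\Omega_J=\{z:\ a<t_z<b,\ \ D(a\|z)>0,\ \ D(b\|z)>0\}.$$
So the exponent $c$ is achievable at $p$ exactly when $f$ has an admissible extension that is holomorphic in this lens. The curves $D(a\|z)=0$ which bound it are classical: they govern the convergence of Bernstein polynomials in the complex plane [8, Chapter IV].

Next we sharpen the doubling theorem [12, Theorem 1].

COROLLARY 12. *For every $b\in(0,1/2)$, the function $2p$ has a plain simulation on $(0,b)$ with $R(p)\ge D(b\|p)$ for all $p\in(0,b)$. Every randomized simulation of $2p$ on a nondegenerate interval $S\subset(0,1/2)$ satisfies*
$$R(p)<D(1/2\|p)=-\log\big(2\sqrt{p(1-p)}\big)\qquad\forall\,p\in S.$$

PROOF. Take $I(p)=D(b\|p)$ on $(0,b)$. Then $J^\#=J=0$ on $[b,1]$. So $F(z)=2z$ satisfies the conditions of Theorem 2(ii).

Conversely, suppose $R(p)\ge D(1/2\|p)$ for some $p\in S$, and take $I=R$. Then $[p,1/2)\subset\Omega_J$. By the identity theorem, the $J$-extension equals $2z$ on this interval, which contradicts (1). □

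Letting $b\uparrow1/2$, we see that on $(0,1/2-\varepsilon]$ the supremum of the exponents is $D(1/2\|p)$. It can be approached for all $p$ at once, and it is never attained.

COROLLARY 13. *Let $f:[0,1]\to[0,1]$ be continuous, with $0<f<1$ on $(0,1)$, and let $0<c<\infty$. There is a randomized simulation of $f$ on $[0,1]$ with*
$$\sup_{0\le p\le1}\mathbf P_p(N>n)\le e^{-cn+o(n)}$$
*if and only if $f$ extends holomorphically to the ellipse $|z|+|1-z|<e^c$. If in addition $f(0),f(1)\in(0,1)$, then $N$ can be taken independent of the tosses.*

PROOF. For $I\equiv c$ on $(0,1)$ we have $J\equiv c$, and $\Omega_J$ is the ellipse by (14). Necessity follows from Theorem 2.

If $f$ extends, then $f$ and $1-f$ vanish to finite order at the endpoints, so $f$ is admissible. Proposition 10 gives $\max_ku(n,k)\le e^{-cn+o(n)}$, which is the required bound. The output probability is then continuous on $[0,1]$, so it equals $f$ at the endpoints too.

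For the last claim we add signed corrections to a fixed initial estimate, as in [6, 13]. Take $\Phi$ from Proposition 7(i) with $\phi=f$, and put
$$\delta_n=\sum_{m>n}\max_k\big|\partial[\Phi](m,k)\big|\le e^{-cn+o(n)}.$$
Let $a_1=[\Phi]-\delta_n$ and $a_0=1-[\Phi]-\delta_n$ for $n\ge n_0$, and $a_0=a_1=0$ for $n<n_0$. By Lemma 6, these arrays tend uniformly to $f$ and $1-f$, so they are nonnegative if $n_0$ is large. Then $\partial a_\sigma\ge0$, and $u=2\delta_n$ for $n\ge n_0$. Since $u$ does not depend on $k$, neither does the stopping probability in the proof of Proposition 3. □

Thus the uniform exponential bound sought in [6] holds precisely for the functions that are analytic on $[0,1]$.

COROLLARY 14. *Let $f:(0,1)\to(0,1)$ be rational. It has a randomized simulation with $R\ge I$ if and only if, for every pole $z$ of $f$, there is $\tau\in[0,1]$ such that $D(\tau\|z)\le0$ and*
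$$I(p)\le\tau\log\frac{|z|}{p}+(1-\tau)\log\frac{|1-z|}{1-p}\qquad\forall\,p\in(0,1).$$

PROOF. The function $f$ is admissible. By Lemma 4(ii), it has a $J$-extension if and only if no pole lies in $\Omega_J$. By (4), $z\notin\Omega_J$ means that $J(\tau)\le-D(\tau\|z)$ for some $\tau$. By (3), this is the stated condition. □

REMARK. There need not be one algorithm that is best for all $p$. Take $f(p)=p^2/(p^2+(1-p)^2)$, whose poles are $(1\pm i)/2$. The maximal achievable exponent functions are
$$I_\tau(p)=-\tau\log p-(1-\tau)\log(1-p)-\tfrac12\log2,\qquad\text{where }H(\tau)\ge\tfrac12\log2.$$
Tossing pairs until the two tosses agree realizes $\tau=1/2$. The best choice for $p<1/2$ is $\tau\approx0.89$, and for $p>1/2$ it is $\tau\approx0.11$. No simulation is optimal on both sides of $1/2$.

**8. Open problems.** Theorem 2 determines the achievable exponents, but does not control the factor $e^{o(n)}$.

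QUESTION 1. Which conditions on $F$ at the boundary of $\Omega_J$ correspond to bounds of the form $\mathbf P_p(N>n)\le C_p\,n^{-\gamma}e^{-nI(p)}$?

Our construction uses Cartan's theorem and compactness, and gives no bound on the computation performed between tosses.

QUESTION 2. Can the exponents in Corollaries 12 and 14 be achieved with a polynomial amount of computation per toss?

Finally, we removed the zeros of $f$ and $1-f$ at the endpoints by dividing by a monomial. For a die with three or more faces this is not always possible, as the function $p_1+p_2$ shows.

QUESTION 3. What is the analogue of Theorem 2 for dice, when the function may vanish on faces of the simplex?
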